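\documentclass{amsart}

\usepackage{amssymb, amscd, amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\isomto}{\overset{\sim}{\to}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CDual}{\mathrm{CD}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\alg}[1]{\mathbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
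\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sheafhom}{\mathbf{Hom}}
\DeclareMathOperator{\sheafext}{\mathbf{Ext}}

\title[A short proof of duality for local fields]
{A short proof of duality for local fields on the rational \'etale site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki expressed B\'egueri's duality for local fields with perfect residue
field in terms of sheaves on a category of fields, and proved that these
sheaves compute the extension groups of commutative affine quasi-algebraic
groups. We give short proofs of both theorems. The comparison of extension
groups comes from a general position argument in the bar complex, together
with a grading argument that replaces Breen's vanishing theorem. The duality
then follows by counting dimensions and connected components, without local
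class field theory.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\subsection{Aim of the paper}

Consider a complete discrete valuation field $K$ of characteristic zero whose
residue field $k$ is perfect of characteristic $p>0$. The Galois cohomology of
$K$ with finite coefficients satisfies a duality, due to B\'egueri
\cite{Beg81}, in which the cohomology groups are regarded as perfect algebraic
groups over $k$. Suzuki \cite{Suz13} turned it into a statement about sheaves on
the category of fields over $k$. His paper has two main theorems: the duality
itself, and a comparison of extension groups on which the duality rests.

The known proof has three substantial parts.
\begin{enumerate}
\item[(i)] Extensions over fields are compared with extensions over all perfect
schemes. This uses the pro-fppf site, the derived functor of a non-exact
pullback, and a generic form of the splitting homotopy of Mac Lane's resolution
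\cite[\S\S 3.1--3.7]{Suz13}. The later paper \cite{Suz19} simplifies other parts
of the formalism but keeps this method.
\item[(ii)] Extensions over perfect schemes are determined by Breen's theorems
\cite{Bre70}, \cite{Bre81}, which use the Steenrod algebra. For the key case of
$\Ga$ there are also proofs by functor homology (\cite{FLS94}, \cite{Kuh95}) and
by $v$-descent (\cite[Appendix]{Mat22}, following a suggestion of Scholze).
\item[(iii)] The cup product is matched with the reciprocity map, and the
duality is deduced from Serre's local class field theory \cite{Ser61}.
\end{enumerate}

We replace each part by a short direct argument, and we use none of the results
just listed. Our inputs are textbook facts on \'etale cohomology, local fields
and algebraic groups, and the existence of the Breen--Deligne resolution of an
abstract abelian group.

\subsection{Main results}

We recall the setting of \cite[\S 1.2]{Suz13}. Write $k^{\rat}$ for the category
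of finite products of perfections of finitely generated field extensions of $k$.
With \'etale coverings it forms the \emph{rational \'etale site}
$\Spec k^{\rat}_{\et}$. For $k'\in k^{\rat}$ put
\[
 \alg{K}(k')=W(k')\otimes_{W(k)}K .
\]
When $k'$ is a field, this is a complete discrete valuation field with residue
field $k'$ and ramification index one over $K$. The valuations define a morphism
of sheaves $\alg{K}^{\times}\to\Z$.

The \emph{relative \'etale site} $\Spec K_{\et}/k^{\rat}_{\et}$ has as objects
the pairs $(L,k')$ with $k'\in k^{\rat}$ and $L$ \'etale over $\alg{K}(k')$, and
as morphisms the compatible pairs of homomorphisms. A finite family
$(L,k')\to(L_i,k'_i)$ is a covering when every $k'\to k'_i$ is \'etale and
$L\to\prod L_i$ is faithfully flat. Let
$\pi\colon\Spec K_{\et}/k^{\rat}_{\et}\to\Spec k^{\rat}_{\et}$ be the morphism of
sites given by $k'\mapsto(\alg{K}(k'),k')$. We abbreviate $R\pi_*$ to
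$R\alg{\Gamma}$ and $R^i\pi_*$ to $\alg{H}^i$.

\begin{MainThm}[Suzuki] \label{thm: duality} \leavevmode
\begin{enumerate}
\item \label{it: cd}
If $A$ is a torsion \'etale group scheme over $K$, possibly with $p$-torsion,
then $\alg{H}^i(A)$ vanishes unless $i=0$ or $1$.
\item \label{it: Kummer}
Kummer theory identifies $\alg{H}^1(\Q/\Z(1))$ with
$\alg{K}^{\times}\otimes\Q/\Z$. Hence the valuation defines a trace map
$\tr\colon\alg{H}^1(\Q/\Z(1))\to\Q/\Z$.
\item \label{it: pairing}
If $A$ is a finite \'etale group scheme over $K$ with Cartier dual $A^{\CDual}$,
then the cup product followed by $\tr$ induces an isomorphism
\[
 \alpha\colon R\alg{\Gamma}(A^{\CDual})\isomto
 R\sheafhom_{k^{\rat}_{\et}}\bigl(R\alg{\Gamma}(A),\Q/\Z[-1]\bigr).
\]
\end{enumerate}
\end{MainThm}

Let $\Alg/k$ denote the abelian category of perfections of commutative affine
algebraic groups over $k$. These are the affine quasi-algebraic groups of
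\cite{Ser60}.

\begin{MainThm}[Suzuki] \label{thm: Ext}
The natural map
\[
 \Ext^n_{\Alg/k}(A,B)\to\Ext^n_{k^{\rat}_{\et}}(A,B)
\]
is bijective for all $A,B\in\Alg/k$ and all $n\ge0$.
\end{MainThm}

These are the two main theorems of \cite{Suz13}, and we prove them in full. The
body of that paper also contains variants on a larger site, for proalgebraic
groups and for equal characteristic. We do not treat those variants.

\subsection{Organization}

Section \ref{sec: duality} deduces Theorem \ref{thm: duality} from a slightly
sharper form of Theorem \ref{thm: Ext}. In degree $0$, the duality comes down to
the formula for the valuation of a norm. Injectivity in degree $1$ follows
formally, as in the proof of Tate's local duality in \cite[II, \S 5.2]{Ser02}.
Where that proof compares the orders of two finite groups, we compare the
dimensions and the numbers of components of two algebraic groups. Dimension
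counts in this subject go back to \cite{Beg81}.

Section \ref{sec: Ext} proves Theorem \ref{thm: Ext}. From \cite{Suz13} we keep
three ideas: to pass through the site of all perfect algebras, to view a scheme
on the rational site as the disjoint union of its points, and to make a generic
translation (as in Weil \cite{Wei55}) after a large covering. The main change is
that we resolve the nerve of $A$, which represents $A[1]$, instead of $A$. The
question then concerns ordinary group homology, and it is settled by taking the
cone over a generic vertex. Such cones are familiar from the homology of linear
groups, for example \cite{Sus84}. On the perfect site, we note that
$\Ext^n(\Ga,\Ga)$ is graded, that Frobenius moves the grading, and that Frobenius
minus one is surjective for $n\ge2$. This forces the group to vanish. We do not
know an earlier source for this argument.

The subsections depend on one another as follows; the formal Lemma
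\ref{lem: efface} is shared by both sections.
\[
\begin{CD}
 \text{\ref{sec: BD}} @>>> \text{\ref{sec: vanishing}} @. \\
 @VVV @VVV @. \\
 \text{\ref{sec: cover}--\ref{sec: general position}} @>>>
 \text{\ref{sec: Yoneda}} @>>>
 \text{\ref{sec: groups}--\ref{sec: count}}
\end{CD}
\]

\begin{Notation}
Group schemes are commutative, and cohomology of rings and schemes is \'etale
cohomology. The symbols $\Ga$ and $\Gm$ over $k$ stand for the perfect groups,
$F$ is the automorphism $x\mapsto x^p$ of $\Ga$, and $\Res$ is Weil restriction.
The cokernel of multiplication by $n$ on $G$ is $G/n$.

The \emph{perfect \'etale site} $\Spec k^{\perf}_{\et}$ consists of the perfect
$k$-algebras of cardinality at most $\max(|k|,\aleph_0)$, with \'etale coverings.
Restriction of sheaves to $k^{\rat}$ is exact and preserves the cohomology of
each $k'\in k^{\rat}$, since the coverings of $k'$ are the same in both sites.
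The functors $\sheafhom$ and $\sheafext^i$ refer to $\Spec k^{\rat}_{\et}$. For a
field $k'\in k^{\rat}$, the \emph{stalk} at $\overline{k'}$ of a sheaf is the
direct limit of its values on the finite subextensions of $\overline{k'}/k'$.
Stalks are exact, and together they detect isomorphisms.

We use the following standard facts (\cite[\S\S 1, 3]{Ser60}, \cite[IV]{DG70}).
Every $B\in\Alg/k$ is the perfection of a smooth affine group $B_0$, and
$B(R)=B_0(R)$ for perfect $R$. An epimorphism in $\Alg/k$ is the perfection of a
smooth surjection, so $\Alg/k\to\Ab(k^{\perf}_{\et})$ is exact. A morphism in
$\Alg/k$ that is bijective on $\kbar$-points is an isomorphism. A connected object
is a successive extension of copies of $\Ga$ and $\Gm$ over $\kbar$. If it is
killed by a positive integer, then it is a successive extension of copies of $\Ga$
over $k$. Finally, $R\mapsto H^j(R,B_0)$ commutes with filtered direct limits of
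$k$-algebras (\cite[III, 1.16, 1.17]{Mil80}). We call this \emph{continuity}.
\end{Notation}


\section{Duality by counting dimensions and components}
\label{sec: duality}

\subsection{Algebraic groups on the rational \'etale site}
\label{sec: groups}

We will use Theorem \ref{thm: Ext} in the following form, which is proved in
Section \ref{sec: Ext}.

\begin{Thm} \label{thm: sharp}
Let $A,B\in\Alg/k$ and $n\ge0$.
\begin{enumerate}
\item \label{it: compare}
Both natural maps
\[
 \Ext^n_{\Alg/k}(A,B)\to\Ext^n_{k^{\perf}_{\et}}(A,B)\to
 \Ext^n_{k^{\rat}_{\et}}(A,B)
\]
are bijective. We write $\Ext^n_k(A,B)$ for this group.
\item \label{it: limit}
$\Ext^n_{\kbar}(A,B)$ is the direct limit of $\Ext^n_{k'}(A,B)$ over the finite
subextensions $k'$ of $\kbar/k$.
\item \label{it: vanish}
If $B$ is connected and $n\ge2$, then $\Ext^n_{\kbar}(A,B)=0$.
\end{enumerate}
\end{Thm}

By the cases $n=0,1$, we may regard $\Alg/k$ as a full subcategory of
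$\Ab(k^{\rat}_{\et})$ that is closed under kernels, cokernels and extensions.

Call a functor $S$ from an abelian category to abelian groups \emph{effaceable}
if each element of each $S(M)$ is killed by some monomorphism $M\into M'$.

\begin{Lem} \label{lem: efface}
Let $\theta\colon S^{\bullet}\to T^{\bullet}$ be a morphism of $\delta$-functors
such that $\theta^{n-1}$ is an isomorphism. If $S^n$ is effaceable, then
$\theta^n$ is injective. If $T^n$ is effaceable, then $\theta^n$ is surjective.
\end{Lem}

\begin{proof}
For $M\into M'$, the kernel of $S^n(M)\to S^n(M')$ is the cokernel of
$S^{n-1}(M')\to S^{n-1}(M'/M)$, and likewise for $T$. So $\theta^n$ maps the first
kernel bijectively onto the second.
\end{proof}

Next we recover the part of Serre's duality for unipotent groups
\cite[\S 8]{Ser60} that we need.

\begin{Prop} \label{prop: dual group}
Let $G\in\Alg/k$ be killed by a positive integer. Then $\sheafhom(G,\Q/\Z)$ is the
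Pontryagin dual of $\pi_0(G)$, the sheaf $\sheafext^1(G,\Q/\Z)$ is a connected
object of $\Alg/k$ of dimension $\dim G$, and $\sheafext^i(G,\Q/\Z)=0$ for $i\ge2$.
\end{Prop}

\begin{proof}
A finite $G$ is locally constant, and the claim for it follows from the
divisibility of $\Q/\Z$. By d\'evissage, it remains to show that
$E^i=\sheafext^i(\Ga,\Q/\Z)$ is $\Ga$ for $i=1$ and zero otherwise. As $p$ kills
$\Ga$, there are exact sequences
\[
 0\to E^{i-1}\to\sheafext^i(\Ga,\Z/p)\to E^i\to0 .
\]
The localization of our site at a field $k'\in k^{\rat}$ is the rational \'etale
site of $k'$. So the stalk of the middle term at $\kappa=\overline{k'}$ is
$\Ext^i_{\kappa}(\Ga,\Z/p)$, by Theorem \ref{thm: sharp} \eqref{it: limit}. This is
zero for $i=0$. It is also zero for $i\ge3$, by Theorem \ref{thm: sharp}
\eqref{it: vanish} and the Artin--Schreier sequence
\begin{equation} \label{eq: AS}
 0\to\Z/p\to\Ga\xrightarrow{F-1}\Ga\to0 .
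\end{equation}
Hence $E^i=0$ for $i\ne1$, and $E^1=\sheafext^1(\Ga,\Z/p)$.

Pulling back \eqref{eq: AS} by scalars defines a morphism $\Ga\to E^1$. Its stalk
is the composite
\[
 \kappa\to\End_{\kappa}(\Ga)/(F-1)\End_{\kappa}(\Ga)\into\Ext^1_{\kappa}(\Ga,\Z/p).
\]
The first map is bijective because $\End_{\kappa}(\Ga)=\bigoplus_{i\in\Z}F^i\kappa$.
To see that the second is onto, take a non-split extension $H$ of $\Ga$ by $\Z/p$.
It is connected, unipotent and of dimension one. Hence $H\cong\Ga$, and after
scaling we may assume that $\Z/p\into H$ is the standard inclusion. The projection
$H\to\Ga$ then has the same kernel as $F-1$, so the extension is the pullback of
\eqref{eq: AS} by an automorphism.
\end{proof}

\subsection{Cohomology of a local field as an algebraic group}

The sheaf $\alg{H}^i(A)$ is associated with the presheaf
$k'\mapsto H^i(\alg{K}(k'),A)$. We recall the reason from \cite[\S 2.3]{Suz13}. If
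$k'\to k''$ is \'etale, then $(L,k')\to(L,k'')$ is a covering whose diagonal is
again a covering, so every sheaf sends it to a bijection. Therefore the restriction
$\mathcal{F}\mapsto\mathcal{F}(\,\cdot\,,k')$ to the small \'etale site of
$\alg{K}(k')$ is exact. It also preserves injectives, being a localization followed
by the pushforward along a morphism of sites. So it preserves cohomology.

In particular, the stalk of $\alg{H}^i(A)$ at $\overline{k'}$ is
$H^i(\alg{K}(k')^{\ur},A)$, where $\ur$ denotes the maximal unramified extension.

\begin{proof}[Proof of Theorem \ref{thm: duality} \eqref{it: cd} and \eqref{it: Kummer}]
By Lang's theorem, the maximal unramified extension of a complete discrete
valuation field with perfect residue field has cohomological dimension at most one
(\cite[II, \S 3.3]{Ser02}). This gives \eqref{it: cd}. For \eqref{it: Kummer},
sheafify the Kummer isomorphism $H^1(\alg{K}(k'),\mu_n)=\alg{K}(k')^{\times}/n$ and
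take the direct limit over $n$.
\end{proof}

Let $A$ be a finite \'etale group over $K$ killed by $n$. Over a finite extension
$L$ that splits $A$ and $\mu_n$, there is a surjection $\mu_n^r\to A$. By
adjunction, $A$ is a quotient of $(\Res_{L/K}\mu_n)^r$. Repeating this for the
kernel, we get an exact sequence
\begin{equation} \label{eq: presentation}
 (\Res_{L/K}\mu_n)^s\to(\Res_{L/K}\mu_n)^r\to A\to0 .
\end{equation}

\begin{Prop} \label{prop: representable}
If $A$ is a finite \'etale group over $K$, then $\alg{H}^0(A)$ is finite \'etale
and $\alg{H}^1(A)\in\Alg/k$. If $A=\Res_{L/K}\mu_n$ for a finite extension $L$ with
residue field $l$, then the valuation of $L$ identifies $\pi_0(\alg{H}^1(A))$ with
$\Res_{l/k}\Z/n$.
\end{Prop}

\begin{proof}
Write $A$ as a disjoint union of spectra of fields, and let $k'\in k^{\rat}$ be a
field. A ramified extension of $K$ has no embedding into $\alg{K}(k')$. The
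embeddings of an unramified one correspond to those of its residue field into $k'$.
So $\alg{H}^0(A)$ is finite \'etale.

Let $A=\Res_{L/K}\mu_n$ and put $\alg{L}(k')=L\otimes_K\alg{K}(k')$. This is a
product of complete discrete valuation fields. Their residue fields are the factors
of $l\otimes_kk'$, and a prime element of $L$ is a prime element in each of them.
Hence $\alg{L}^{\times}\cong\alg{U}\times\Res_{l/k}\Z$, where $\alg{U}$ is the sheaf
of units. Shapiro's lemma and Kummer theory give
\[
 \alg{H}^1(A)=\alg{L}^{\times}/n\cong\alg{U}/n\times\Res_{l/k}\Z/n .
\]
Let $\alg{U}^m\subset\alg{U}$ be the sheaf of $m$-th principal units. The quotient
$\alg{U}/\alg{U}^m$ is a successive extension of $\Res_{l/k}\Gm$ and copies of
$\Res_{l/k}\Ga$, so it is a connected object of $\Alg/k$. For $m>2v_L(n)$, Hensel's
lemma shows that $\alg{U}^m$ consists of $n$-th powers. Thus
$\alg{U}/n=(\alg{U}/\alg{U}^m)/n$ is a connected object of $\Alg/k$. This proves
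the claims for $\Res_{L/K}\mu_n$.

The functor $\alg{H}^1$ is right exact by Theorem \ref{thm: duality} \eqref{it: cd}.
For general $A$, the sequence \eqref{eq: presentation} therefore exhibits
$\alg{H}^1(A)$ as the cokernel of a morphism in $\Alg/k$.
\end{proof}

\subsection{Duality with finite coefficients}
\label{sec: count}

Let $M$ and $A$ be finite \'etale groups over $K$ that are Cartier dual to each
other. Let $\alg{T}^i(M)$ be the $i$-th cohomology sheaf of
$R\sheafhom(R\alg{\Gamma}(A),\Q/\Z[-1])$. Cup products are compatible with
connecting maps, so, with suitable signs, $\alpha$ induces a morphism of
$\delta$-functors in $M$,
\[
 \alpha^i\colon\alg{H}^i(M)\to\alg{T}^i(M).
\]
Apply Propositions \ref{prop: dual group} and \ref{prop: representable} to the
triangle $\alg{H}^0(A)\to R\alg{\Gamma}(A)\to\alg{H}^1(A)[-1]$. We find that
$\alg{T}^i(M)=0$ for $i\ne0,1$, and we obtain
\begin{gather}
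 \alg{T}^0(M)=\sheafhom\bigl(\pi_0(\alg{H}^1(A)),\Q/\Z\bigr), \label{eq: T0}\\
 0\to\sheafext^1(\alg{H}^1(A),\Q/\Z)\to\alg{T}^1(M)\to
 \sheafhom(\alg{H}^0(A),\Q/\Z)\to0. \label{eq: T1}
\end{gather}
Thus $\alpha^0$ and $\alpha^1$ are morphisms in $\Alg/k$, and we have to show that
they are bijective on $\kbar$-points.

\begin{Lem} \label{lem: degree zero}
For every $M$, the map $\alpha^0$ is bijective and $\alpha^1$ is injective on
$\kbar$-points.
\end{Lem}

\begin{proof}
On $\kbar$-points, $\alpha^0$ sends a homomorphism $f\colon A\to\Q/\Z(1)$ over
$K^{\ur}$ to the character $\tr\circ\,\alg{H}^1(f)$. Both $\alg{H}^0$ and
$\alg{T}^0$ are left exact in $M$. By \eqref{eq: presentation}, it is enough to
prove that $\alpha^0$ is bijective when $A=\Res_{L/K}\mu_n$.

Write $L\otimes_KK^{\ur}$ as a product of fields $L_j$. The homomorphisms $f$ form
a free $\Z/n$-module on the norms $\Nm_{L_j/K^{\ur}}$. The characters of
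$\pi_0(\alg{H}^1(A))(\kbar)$ form a free $\Z/n$-module on the maps
$\frac1n v_{L_j}$, by Proposition \ref{prop: representable}. Since $L_j/K^{\ur}$ is
totally ramified, we have $v_K\circ\Nm_{L_j/K^{\ur}}=v_{L_j}$. So $\alpha^0$ carries
one basis to the other.

A class in $\alg{H}^1(M)(\kbar)=H^1(K^{\ur},M)$ vanishes over $LK^{\ur}$ for some
finite Galois extension $L/K$, and is then killed by $M\into\Res_{L/K}M$. Hence
$\alpha^1$ is injective on $\kbar$-points by Lemma \ref{lem: efface}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: duality} \eqref{it: pairing}]
The injectivity of $\alpha^1$, the sequence \eqref{eq: T1} and Proposition
\ref{prop: dual group} give
\[
 \dim\alg{H}^1(M)\le\dim\alg{T}^1(M)=\dim\alg{H}^1(A).
\]
Exchanging $M$ and $A$, we see that equality holds. So the image of $\alpha^1$ is a
union of components of $\alg{T}^1(M)$, and this image is isomorphic to
$\alg{H}^1(M)$.

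The left term of \eqref{eq: T1} is connected, so the number of geometric components
of $\alg{T}^1(M)$ is the order of $\alg{H}^0(A)$. The number of geometric components
of $\alg{H}^1(M)$ is the order of $\alg{T}^0(A)$, by \eqref{eq: T0} with $M$ and $A$
exchanged. These orders agree by Lemma \ref{lem: degree zero} for $A$. Hence
$\alpha^1$ is surjective.
\end{proof}

\begin{Rmk}
For $k=\kbar$ and $A=\mu_n$, the sequence \eqref{eq: T1} now describes
$H^1(K,\Z/n)$ in terms of extensions of the group of units of $K$. In \cite{Suz13}
such a description is imported from \cite{Ser61}. Here it is a consequence.
\end{Rmk}


\section{Extensions of algebraic groups by general position}
\label{sec: Ext}

We now prove Theorem \ref{thm: sharp}. Throughout this section, $A,B\in\Alg/k$, and
$\Hom$ and $\Ext$ without subscripts refer to $\Spec k^{\perf}_{\et}$. For a scheme
$X$, we write $\Z[X]$ for the presheaf $R\mapsto\Z[X(R)]$ of free abelian groups.
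A presheaf inside $\Hom$ or $\Ext$ is understood to be sheafified.

\subsection{Review of the Breen--Deligne resolution}
\label{sec: BD}

The following theorem is due to Deligne and, independently, to Clausen and Scholze.
See \cite[Theorems 4.5 and 4.10]{Sch26}, and \cite[\S 2]{RR25} for its history.

\begin{Thm} \label{thm: BD}
There is an exact complex $\dots\to P_1(G)\to P_0(G)\to G\to0$, functorial in the
abelian group $G$, with
$P_i(G)=\bigoplus_{\lambda\in\Lambda_i}\Z[G^{r_\lambda}]$ for some finite sets
$\Lambda_i$ and integers $r_\lambda\ge0$ independent of $G$.
\end{Thm}

By Yoneda's lemma, the components of the differentials are $\Z$-linear combinations
of maps $\Z[G^r]\to\Z[G^s]$ induced by integer matrices. We need no other
information about them. Applying $P_\bullet$ to the presheaf $A$ gives a spectral
sequence
\begin{equation} \label{eq: BD}
 E_1^{ij}=\bigoplus_{\lambda\in\Lambda_i}H^j(A^{r_\lambda},B)
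 \Longrightarrow\Ext^{i+j}(A,B),
\end{equation}
functorial in $A$ and in $k$. The sums are finite, so continuity yields
\begin{equation} \label{eq: limit}
 \Ext^n_{\kbar^{\perf}_{\et}}(A,B)
 =\varinjlim_{k'/k\text{ finite}}\Ext^n_{k'^{\perf}_{\et}}(A,B).
\end{equation}

\subsection{A covering with enough generic points}
\label{sec: cover}

Let $t=(t_1,t_2,\dots)$ be a sequence of variables and $\Omega$ an algebraic closure
of $k(t)$. For $R\in k^{\perf}$, let $\Sigma_R\subset R[t]$ be the multiplicative
set of polynomials whose coefficients generate the unit ideal. Put
\[
 R^+=\Sigma_R^{-1}(R\otimes_k\Omega)=(\Sigma_R^{-1}R[t])\otimes_{k(t)}\Omega .
\]
This is a perfect algebra over both $R$ and $\Omega$, and it is functorial in $R$.
The ring $\Sigma_R^{-1}R[t]$ is Nagata's (\cite[\S 6]{Nag62}).

\begin{Lem} \label{lem: cover} \leavevmode
\begin{enumerate}
\item \label{it: ind smooth}
$R^+$ is a filtered direct limit of perfections of smooth faithfully flat
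$R$-algebras.
\item \label{it: generic}
Let $R_0\subset R^+$ be a finitely generated $k$-subalgebra. There is an $m$ such
that, in the residue field of every closed point of $\Spec R^+$, the elements
$t_{m+1},t_{m+2},\dots$ are algebraically independent over the image of $R_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
\eqref{it: ind smooth}
As $k$ is perfect, $\Omega$ is the filtered union of its smooth $k$-subalgebras
$\Omega_0$. So $R^+$ is a filtered direct limit of perfections of algebras
$(R\otimes_k\Omega_0)[1/f]$, which are smooth over $R$. They are faithfully flat,
because for each residue field $\kappa$ of $R$ they map to the non-zero
$\kappa$-algebra $\kappa^+=\kappa(t)\otimes_{k(t)}\Omega$.

\eqref{it: generic}
The ring $R^+$ is integral over $\Sigma_R^{-1}R[t]$. So a maximal ideal of $R^+$
contracts to an ideal $J\subset R[t]$ that is maximal among those disjoint from
$\Sigma_R$. The coefficients of the elements of $J$ lie in a common maximal ideal
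$\mathfrak{m}$ of $R$. Indeed, if the coefficients of $f_1,\dots,f_e\in J$ generated
the unit ideal, then $\sum_it_j^if_i$ would lie in $J\cap\Sigma_R$ for any variable
$t_j$ not occurring in them. By maximality, $J=\mathfrak{m}R[t]$. Thus all the $t_j$
are algebraically independent over $R/\mathfrak{m}$ in the residue field.

Generators of $R_0$ involve finitely many elements of $\Omega$ and of $\Sigma_R$.
Choose $m$ so that the former are algebraic over $k(t_1,\dots,t_m)$ and the latter
lie in $R[t_1,\dots,t_m]$. At every closed point, the image of $R_0$ is then
algebraic over $(R/\mathfrak{m})(t_1,\dots,t_m)$, and the claim follows.
\end{proof}

Call an abelian presheaf $H$ on $k^{\perf}$ \emph{negligible} if $H(R)\to H(R^+)$ is
zero for all $R$. This property passes to subpresheaves and direct sums.

\begin{Lem} \label{lem: negligible}
If $H$ is negligible, then $\Ext^n(H,B)=0$ for all $n$.
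\end{Lem}

\begin{proof}
For a perfect $R$-algebra $R'$, let $C(R'/R)$ be the presheaf cokernel of
$\Z[\Spec R']\to\Z[\Spec R]$. The augmented \v{C}ech complex resolves it, so there
is a spectral sequence
\[
 E_1^{ij}=H^j\bigl((R')^{\otimes_Ri},B\bigr)\Longrightarrow\Ext^{i+j}(C(R'/R),B).
\]
By continuity, the abutment commutes with filtered direct limits in $R'$. If $R'$ is
the perfection of a smooth faithfully flat $R$-algebra, then $\Spec R'\to\Spec R$
has sections \'etale locally, and $C(R'/R)$ sheafifies to zero. Hence
$\Ext^n(C(R^+/R),B)=0$ for all $n$, by Lemma \ref{lem: cover} \eqref{it: ind smooth}.

The presheaf $C(R^+/R)$ is negligible, since every composite $R\to S\to S^+$ factors
through $R^+$. If $H$ is negligible, then each element of $H(R)$ defines a morphism
$C(R^+/R)\to H$. So $H$ is a quotient of a direct sum of such presheaves. The kernel
$H'$ is negligible, and $\Ext^n(H,B)\cong\Ext^{n-1}(H',B)$. We conclude by induction,
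starting from $\Ext^{-1}=0$.
\end{proof}

\subsection{From perfect algebras to fields}
\label{sec: general position}

\begin{Prop} \label{prop: perf and rat}
The restriction $\Ext^n(A,B)\to\Ext^n_{k^{\rat}_{\et}}(A,B)$ is bijective for all $n$.
\end{Prop}

We first set up some notation and prove one lemma. If $X$ is the perfection of an
affine $k$-scheme of finite type, put
\[
 X^\delta=\bigsqcup_{x\in X}\Spec k(x).
\]
This scheme is functorial in $X$, and each $k(x)$ lies in $k^{\rat}$. Perfect rings
are reduced, so $X^\delta(R)\subset X(R)$ is the set of morphisms $\Spec R\to X$ that
are \emph{locally constant} as maps of topological spaces. In particular, $X^\delta$
and $X$ have the same restriction to $k^{\rat}$.

Let $NA$ be the nerve of $A$. It is the simplicial group scheme with
$N_nA=A^{n+1}/A$, where $A$ is embedded diagonally and the face maps omit
coordinates. We identify $N_nA$ with $A^n$ by
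$(a_0,\dots,a_n)\mapsto(a_1-a_0,\dots,a_n-a_0)$. We have $N(A^r)=(NA)^r$, and the
normalized chain complex of $NA$ is $A[1]$.

\begin{Lem} \label{lem: cone}
For every $R\in k^{\perf}$, the inclusion of simplicial sets
$(NA)^\delta(R^+)\subset NA(R^+)$ induces an isomorphism on integral homology.
\end{Lem}

\begin{proof}
Put $G=A(R^+)$ and $d=\dim A$. Let $Y_n\subset G^{n+1}$ be the inverse image of
$(N_nA)^\delta(R^+)$. It consists of the tuples for which $(a_1-a_0,\dots,a_n-a_0)$
is locally constant. The group $G$ acts freely on the simplicial set $Y_\bullet$,
with quotient $(NA)^\delta(R^+)$, and $Y_0=G$. It is enough to show that
$\Z[Y_\bullet]$ is a resolution of $\Z$. For then
$\Z[Y_\bullet]\subset\Z[G^{\bullet+1}]$ is a map between free $\Z[G]$-resolutions of
$\Z$, hence a homotopy equivalence, and we may take $G$-coinvariants.

Let $z\in\Z[Y_n]$, $n\ge0$, be a cycle of the augmented complex. Its finitely many
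vertices lie in $A_0(R_0)$ for some finitely generated subalgebra $R_0\subset R^+$,
where $A_0$ is an algebraic group with perfection $A$. Take $m$ as in Lemma
\ref{lem: cover} \eqref{it: generic}. Embed the function field of a component of $A$
into $\Omega$ by sending a transcendence basis to $t_{m+1},\dots,t_{m+d}$. This gives
a point of $A(\Omega)$; let $g\in G$ be its image. We claim that
\[
 (a_0,\dots,a_n,g)\in Y_{n+1}
 \quad\text{for each simplex $(a_0,\dots,a_n)$ occurring in $z$.}
\]
Granting this, appending $g$ to each simplex of $z$ gives a chain with boundary
$(-1)^{n+1}z$, and we are done.

To prove the claim, restrict to an open and closed subset $S\subset\Spec R^+$ on
which $(a_1-a_0,\dots,a_n-a_0)$ has constant value $x\in A^n$. We get a morphism
\[
 \varphi=(a_1-a_0,\dots,a_n-a_0,\,g-a_0)\colon S\to\Spec k(x)\times_kA=A_{k(x)} .
\]
Let $s\in S$ be a closed point, and let $\kappa$ be the perfect subfield of its
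residue field generated by $R_0$. Then $\kappa$ contains $k(x)$, and
$a_0(s)\in A(\kappa)$. By the choice of $m$, the point $g(s)$ has transcendence
degree $d$ over $\kappa$. Hence so does $g(s)-a_0(s)$, and it also has transcendence
degree $d$ over the smaller field $k(x)$. Thus $\varphi(s)$ is the generic point of a
component of $A_{k(x)}$.

Every point of $S$ specializes to a closed point, so $\varphi$ maps all of $S$ to
generic points. These form a finite discrete subspace of $A_{k(x)}$. Therefore
$\varphi$ is locally constant, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: perf and rat}]
Let $D$ be the total complex of the double complex of presheaves
\[
 P_i(N_nA)=\bigoplus_{\lambda\in\Lambda_i}\Z[N_n(A^{r_\lambda})],\qquad i,n\ge0 .
\]
By Theorem \ref{thm: BD}, it is quasi-isomorphic to $A[1]$. Its differentials are
linear combinations of morphisms of schemes. So replacing each summand $\Z[X]$ by
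$\Z[X^\delta]$ defines a subcomplex $D^\delta\subset D$. Lemma \ref{lem: cone}, applied
to the groups $A^{r_\lambda}$, shows that $(D/D^\delta)(R^+)$ is acyclic for every $R$.
Hence the homology presheaves of $D/D^\delta$ are negligible.

Let $I$ be an injective resolution of $B$ on $\Spec k^{\perf}_{\et}$. Since $D^\delta$
and $D$ agree on $k^{\rat}$, the restriction map factors as
\[
 \Hom(D,I)\to\Hom(D^\delta,I)\to\Hom_{k^{\rat}_{\et}}(D,I).
\]
The first arrow is a quasi-isomorphism, by Lemma \ref{lem: negligible} and the
hyperext spectral sequence of $D/D^\delta$. The second is an isomorphism, because a
summand $\Z[X]$ and a term $I^q$ contribute $\prod_{x\in X}I^q(k(x))$ to both sides.
Finally, $I$ remains a resolution of $B$ on $\Spec k^{\rat}_{\et}$, and
\[
 \Ext^j_{k^{\rat}_{\et}}(\Z[X],I^q)=\prod_{x\in X}H^j(k(x),I^q)=0\qquad(j\ge1).
\]
So the last complex computes $R\Hom_{k^{\rat}_{\et}}(A[1],B)$, while the first computes
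$R\Hom(A[1],B)$.
\end{proof}

\begin{Rmk}
The substance of Theorem \ref{thm: BD} is the finiteness of the sets $\Lambda_i$, and
the proof above does not use it. Finiteness is needed only for \eqref{eq: limit} and
in the next subsection.
\end{Rmk}

\subsection{Vanishing of higher Ext on the perfect \'etale site}
\label{sec: vanishing}

The following is known from Breen's work \cite{Bre70}, \cite{Bre81}. We prove it
directly.

\begin{Prop} \label{prop: vanishing}
If $k$ is algebraically closed and $B$ is connected, then $\Ext^n(A,B)=0$ for $n\ge2$.
\end{Prop}

\begin{proof}
Fix $n\ge2$. By d\'evissage, we may assume that $B$ is $\Ga$ or $\Gm$, and that $A$ is
$\Ga$, $\Gm$ or $\Z/m$. Since $\Ext^i(\Z,B)=H^i(k,B)=0$ for $i\ge1$, we have
\begin{equation} \label{eq: finite}
 \Ext^1(\Z/m,B)=B(k)/m,\qquad\Ext^i(\Z/m,B)=0\quad(i\ge2).
\end{equation}
Multiplication by $p$ is zero on $\Ga$ and invertible on $\Gm$, so all $\Ext$ groups
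between these two vanish. Two cases remain.

\emph{Case $A=B=\Ga$.}
Affine schemes have no higher cohomology with coefficients in $\Ga$. By
\eqref{eq: BD}, the group $E=\Ext^n(\Ga,\Ga)$ is therefore the $n$-th cohomology of the
complex with terms
\[
 \bigoplus_{\lambda\in\Lambda_i}
 k\bigl[x_1^{1/p^\infty},\dots,x_{r_\lambda}^{1/p^\infty}\bigr].
\]
The differentials are combinations of linear substitutions, so they preserve the total
degree $w\in\Z[1/p]$. The part of degree zero is the same complex for $A=0$, and is
acyclic. Thus $E=\bigoplus_{w>0}E_w$. The automorphism $F$ of $A$ acts by the
substitution $x_j\mapsto x_j^p$, so $F^*$ maps $E_w$ isomorphically onto $E_{pw}$.

Let $e\in E$ be non-zero, with lowest degree $u$ and highest degree $v$. Then
$(F^*-1)e$ has non-zero components in the two distinct degrees $u$ and $pv$. So the
image of $F^*-1$ contains no non-zero homogeneous element. On the other hand,
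\eqref{eq: AS} and \eqref{eq: finite} give an exact sequence
\[
 E\xrightarrow{F^*-1}E\to\Ext^n(\Z/p,\Ga)=0 .
\]
Hence $E=0$.

\emph{Case $A=B=\Gm$.}
For $m\ge1$, the $m$-th power map on $\Gm$ is surjective with finite cyclic kernel $C$.
We have $\Ext^{n-1}(C,\Gm)=0$ by \eqref{eq: finite}, as $k^\times$ is divisible. So
$E=\Ext^n(\Gm,\Gm)$ is torsion-free, and it suffices to show that $E\otimes\Q=0$.

A split torus has trivial Picard group, and $H^j(X,\Gm)$ is torsion for $j\ge2$ when
$X$ is regular noetherian (\cite[Proposition 1.4]{Gro68}). By continuity,
$H^j(\Gm^r,\Gm)$ is torsion for $j\ge1$. Moreover,
$H^0(\Gm^r,\Gm)=k^\times\times\Hom(\Z^r,\Z[1/p])$, and the constants again form an
acyclic complex. Now \eqref{eq: BD} shows that $E\otimes\Q$ is dual to $H_n(V)$. Here
$V$ is the complex with $V_i=\bigoplus_{\lambda\in\Lambda_i}\Q^{r_\lambda}$, whose
differentials are those of $P_\bullet$ with formal sums of matrices read as actual sums.

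To compute $H_n(V)$ we use a standard weight argument. The total complex of
$P_\bullet(N\Z)\otimes\Q$, where $N\Z$ is the nerve of the abstract group $\Z$, is
quasi-isomorphic to $\Q[1]$. So the spectral sequence
\[
 E^1_{ij}=\bigoplus_{\lambda\in\Lambda_i}H_j(\Z^{r_\lambda},\Q)
 =\bigoplus_{\lambda\in\Lambda_i}{\textstyle\bigwedge^j}\Q^{r_\lambda}
\]
has abutment concentrated in total degree one. Multiplication by $2$ on $\Z$ acts on
the $j$-th row as $2^j$, so the sequence degenerates at $E^2$. The row $j=1$ is $V$.
Hence $H_n(V)=E^2_{n1}=0$.
\end{proof}

\subsection{From perfect algebras to algebraic groups}
\label{sec: Yoneda}

\begin{Prop} \label{prop: Alg and perf}
The map $\Ext^n_{\Alg/k}(A,B)\to\Ext^n(A,B)$ is bijective for all $n$.
\end{Prop}

\begin{proof}
This is a morphism of $\delta$-functors in $B\in\Alg/k$. It is bijective for $n=0$ by
Yoneda's lemma. For $n\ge1$ the source is effaceable, since the class of an extension
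$0\to B\to B'\to\cdots$ is killed by $B\into B'$. By Lemma \ref{lem: efface} and
induction, it remains to efface each $e\in\Ext^n(A,B)$ within $\Alg/k$.

Let $n=1$, and let $e$ be the class of an extension $0\to B\to B'\to A\to0$ of sheaves.
Then $B'$ is a $B$-torsor over $A$, with class in $H^1(A,B)=H^1(A,B_0)$. By \'etale
descent, it is the perfection of an affine $A$-scheme of finite presentation. So
$B'\in\Alg/k$, and $B\into B'$ kills $e$.

Let $n\ge2$. We first embed $B$ in a connected $B'\in\Alg/k$. To do so, embed $B_0$ in
some $\mathrm{GL}_r$. The linear span of $B_0$ is a commutative algebra of matrices. Its
unit group is affine and is open in an affine space, and we let $B'$ be the perfection
of this group. By Proposition \ref{prop: vanishing} and \eqref{eq: limit}, there is a
finite extension $k'/k$ such that $e$ maps to zero in
\[
 \Ext^n_{k'^{\perf}_{\et}}(A,B')=\Ext^n(A,\Res_{k'/k}B').
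\]
The equality holds by adjunction, since pushforward along a finite \'etale morphism is
exact. Thus $B\into\Res_{k'/k}B'$ kills $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Assertion \eqref{it: compare} combines Propositions \ref{prop: Alg and perf} and
\ref{prop: perf and rat}. Assertion \eqref{it: limit} is \eqref{eq: limit}, and
Assertion \eqref{it: vanish} is Proposition \ref{prop: vanishing}.
\end{proof}

Theorem \ref{thm: Ext} is contained in Theorem \ref{thm: sharp}, and the proof of
Theorem \ref{thm: duality} is now complete as well.


\end{document}
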